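\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\te}{\mathsf e}
\newcommand{\tb}{\mathsf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{GLOBAL CLASSICAL SOLUTIONS OF THE VLASOV-MAXWELL-FOKKER-PLANCK SYSTEM WITH PLANAR OR CYLINDRICAL SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pankavich and Schaeffer constructed global classical solutions of the non-relativistic Vlasov-Maxwell-Fokker-Planck system with one space variable and two velocity variables. We extend their theorem to rotationally symmetric data of any size in two space variables, with two or three velocity variables. The proof uses a continuation criterion which holds without symmetry in up to three space dimensions. In one space variable we also lower the required order of velocity decay from more than ten to more than four, and prove existence and uniqueness for data with no derivatives and square integrable fields.
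\end{abstract}

\section{Introduction}

Non-relativistic ions which move in their own electromagnetic field and collide with a background medium are modeled by the Vlasov-Maxwell-Fokker-Planck system:
\begin{equation}\tag{VMFP}
\left\{\begin{array}{c}
\partial_t f+v\cdot\nabla_x f+K\cdot\nabla_v f=\Delta_v f,\qquad K=E+v\times B,\\[3pt]
\rho=\int f\,dv,\qquad j=\int vf\,dv,\\[3pt]
\partial_tE=\nabla\times B-j,\qquad \nabla\cdot E=\rho-\phi,\\[3pt]
\partial_tB=-\nabla\times E,\qquad \nabla\cdot B=0.
\end{array}\right.
\end{equation}
The unknowns are the density $f(t,x,v)\geq0$ and the field $F(t,x)=(E,B)$, and $\phi\in L^1$ is a fixed background charge. We take $x\in\R^d$ and $v\in\R^n$, where $n\in\{2,3\}$ and $1\le d\le n$. All vectors are regarded as elements of $\R^3$, and $v_3=E_3=B_1=B_2=0$ if $n=2$. The pairs $(d,n)=(1,2),(2,2),(2,3)$ give the ``one and one-half'', two, and ``two and one-half'' dimensional systems. The initial data $(f^0,F^0)$ are always assumed to satisfy $f^0\geq 0$ and the two divergence constraints. We write $\la y\ra=\sqrt{1+|y|^2}$ and $v_0=\la v\ra$.

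Without collisions, global weak solutions were found by DiPerna and Lions \cite{DL}. The large data classical theory mostly concerns the relativistic system. It includes the continuation criterion of Glassey and Strauss \cite{GSt}, global existence in one and two space variables \cite{GS1,GS2,LS}, and recent preprints in three dimensions, with symmetry \cite{W} and without \cite{O}. A relativistic model with collisions and $d=1$ is treated in \cite{PM}. In all of these relativistic models the particles are slower than light. In (VMFP) a particle can travel with a light wave, and the energy flux through a light cone has no sign. For this difficulty in the collisionless system see \cite{GPS}, which treats $d=1$, and \cite{Z}, where the results for rotationally symmetric solutions with $d=2$ are conditional on their existence.

For (VMFP) itself, global classical solutions exist near a Maxwellian \cite{Ch,YY}. To our knowledge the only result on classical solutions with large data is that of Pankavich and Schaeffer \cite[Theorem 1.2]{PS}, for $(d,n)=(1,2)$. Among other things they assume that $v_0^\delta f^0\in L^\infty$ for some $\delta>10$, that $\partial_xf^0$ lies in a weighted $L^2$ space, and that $E_2^0,B_3^0\in C^1\cap H^1\cap L^1$. Their field bound comes from a conservation law which keeps the transverse velocity of order one, and they leave the higher dimensional systems open.

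We treat the two and the two and one-half dimensional systems under rotational symmetry. Here the transverse velocity is only of order $1/|x|$, and the waves focus on the axis. We show that a field of size $Q^{3/2}|x|^{-1/2}$ near the axis produces speeds of order at most $Q$, whereas particles with such speeds produce a field of size at most $Q^{7/6}|x|^{-1/2}$, up to a logarithm. Together these two statements bound $Q$.

Call the data \emph{smooth} if $v_0^kf^0\in L^1\cap H^k(\R^{d+n})$ and $F^0\in H^k(\R^d)$ for every $k$. A \emph{smooth solution} on $[0,T)$ is a $C^\infty$ solution for which these norms are bounded on compact subintervals. We begin with a local theorem, in which no symmetry is assumed.

\begin{theorem}\label{T1}
Let $1\le d\le n$. Smooth data launch a unique smooth solution on a maximal interval $[0,T)$. Put
$$M(t)=1+\sup_{s\le t}\|v_0^9f(s)\|_\infty .$$
If $T<\infty$, then $M(t)\to\infty$ as $t\to T$, and
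\begin{equation}\label{poly}
\|F(t)\|_{H^{3/2}}\le CM(t)^\nu\qquad(0\le t<T),
\end{equation}
where $\nu$ is an absolute constant and $C$ depends only on $T$ and the data.
\end{theorem}

We consider the following planar and cylindrical classes of data.
\begin{itemize}
\item[(P)] $d=1$, and $\int_0^xB^0(y)\,dy$ is bounded.
\item[(C)] $d=2$, and $f^0(Ox,Ov)=f^0(x,v)$, $E^0(Ox)=OE^0(x)$, $B^0(Ox)=OB^0(x)$ for each rotation $O$ about the third axis. Moreover $\int_0^rB^0_\theta(r')\,dr'$ is bounded, where $B_\theta$ is the azimuthal component.
\end{itemize}
The last condition is empty when $n=2$. Our main result is the following.

\begin{theorem}\label{T2}
Let $n\in\{2,3\}$. For all smooth data satisfying {\rm(P)} or {\rm(C)}, the solution of Theorem \ref{T1} exists for all $t\geq0$.
\end{theorem}

The data may be arbitrarily large and need not vanish near the axis. We do not prove global existence for $d\geq2$ without symmetry. Theorem \ref{T1} reduces that problem to a bound on $M$.

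When $d=1$ much rougher data are allowed. Write $w=(v_2,\dots,v_n)$. We call a distributional solution of the Cauchy problem \emph{admissible} if, on each finite interval $[0,T]$, we have $0\le f\in L^\infty$, $v_0^2f\in L^\infty_tL^1_{x,v}$, $F\in L^\infty_tL^2_x$, and
$$\Lambda(T):=\max_\pm\ \operatorname*{ess\,sup}_{a\in\R}\int_0^T\!\!\int v_0^2f(t,a\pm t,v)\,dv\,dt<\infty .$$

\begin{theorem}\label{T3}
Let $n\in\{2,3\}$ and $k>n+2$. Assume {\rm(P)}, $v_0^2f^0\in L^1$, and $F^0\in L^2$.
\begin{itemize}
\item[\rm(a)] If $\la w\ra^kf^0\in L^\infty$, there is a unique global admissible solution.
\item[\rm(b)] Suppose also that $v_0^kf^0$ is bounded and continuous, that $F^0$ is $C^1$ and uniformly H\"older continuous with exponent $1/2$, and that for some $q\in[1,\infty)$ and $\gamma>1/3$
\begin{equation}\label{mod}
\int\sup_x|f^0(x+y,v)-f^0(x,v)|^q\,dv\le C|y|^\gamma\qquad(y\in\R).
\end{equation}
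Then the solution is classical: $F$ is $C^1$ and $f$ is continuous for $t\geq0$, while $\partial_tf,\partial_xf,\nabla_vf,\nabla_v^2f$ are continuous for $t>0$. Also $F$ and $v_0^kf$ are bounded on finite time intervals.
\end{itemize}
\end{theorem}

The data of \cite[Theorem 1.2]{PS} satisfy (b) with $n=2$, $k=\delta$, $q=2$, and $\gamma=1$. (The condition $E_1^0\in L^2$ is implicit there, since $E(0)\in H^1$ is asserted.) For $n=2$ we need only $k>4$. Given this decay, \eqref{mod} holds whenever $f^0$ is uniformly H\"older continuous in $x$, with any positive exponent.

Section 2 states five lemmas and deduces Theorem \ref{T2} from them and Theorem \ref{T1}. The lemmas are proved in Section 3, Theorem \ref{T1} in Section 4, and Theorem \ref{T3} in Section 5.

The positive constants $C,c$ may depend on the data, on fixed exponents, and on a finite time $T$, but not on $t<T$. We denote the $L^q$ norm by $\|\cdot\|_q$. The operators $P_N$, $N=1,2,4,\dots$, are radial Littlewood-Paley projections in $x$, with $P_1$ containing the low frequencies.

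\section{Global Existence}

In this section and the next, $(f,F)$ is a smooth solution on $[0,T)$ with $T<\infty$. Let
$$\cT=\partial_t+v\cdot\nabla_x+K\cdot\nabla_v .$$
We estimate $f$ along stochastic characteristics. The first lemma records their standard properties. It also applies to the linear equation with a prescribed smooth field.

\begin{lemma}\label{L1}
Fix $(t,x,v)$. There is a continuous random path $Z(s)=(X(s),V(s))$, $0\le s\le t$, with $Z(t)=(x,v)$, $\dot X=(V_1,\dots,V_d)$, and
\begin{equation}\label{rep}
f(t,x,v)=\mathbb E\,f^0(Z(0)).
\end{equation}
If $\psi(s,x,v)$ is $C^1$ and $\nabla_v\psi,\nabla_v^2\psi$ are bounded and continuous, then
\begin{equation}\label{ito}
\psi(s,Z(s))=\psi(0,Z(0))+\int_0^s(\cT\psi)(\tau,Z(\tau))\,d\tau+R_\psi(s).
\end{equation}
Each moment of $R^*_\psi=\sup_s|R_\psi(s)|$ is bounded in terms of $T$, $\|\nabla_v\psi\|_\infty$, and $\|\nabla_v^2\psi\|_\infty$ alone. In particular, for $k\geq0$,
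\begin{equation}\label{wt}
\|v_0^kf(t)\|_\infty\le C(k,T)\Big(1+\int_0^t\|E(s)\|_\infty ds\Big)^k\|v_0^kf^0\|_\infty .
\end{equation}
\end{lemma}

We use a common notation for the two geometries. In case (P) put $r=x$, $E_r=E_1$, and
$$u=v_1,\qquad w=(v_2,v_3),\qquad \te=(E_2,E_3),\qquad \tb=(B_3,-B_2).$$
In case (C) the symmetry persists by uniqueness. Put $r=|x|$, $h=\min(r,1)$, and, in cylindrical components,
$$u=v_r,\qquad w=(v_\theta,v_3),\qquad \te=(E_\theta,E_3),\qquad \tb=(B_3,-B_\theta).$$
For $n=2$ the second entries are omitted. Since $\nabla\cdot B=0$, the remaining component of $B$ vanishes. With $j'=\int wf\,dv$ we have
\begin{gather}
\cT r=u,\qquad \cT u=E_r+w\cdot\tb+\big[v_\theta^2/r\big],\label{Tu}\\
\partial_t\te+\partial_r\tb=-j'+\big[(0,B_\theta/r)\big],\qquad
\partial_t\tb+\partial_r\te=\big[(-E_\theta/r,0)\big],\label{max}
\end{gather}
where the terms in square brackets are absent in case (P). Finally, let
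$$F_\pm=\te\pm\tb,\qquad \Pi_\pm=\int(u\mp1)^2f\,dv .$$

In the relativistic theory the basic estimate is the energy flux through a light cone \cite{GS1}. We use the fluxes of momentum and mass instead.

\begin{lemma}[Conservation laws]\label{L2}
The mass $\|f(t)\|_1$ is constant, and
\begin{equation}\label{en}
\|v_0^2f(t)\|_1+\|F(t)\|_2^2\le C .
\end{equation}
In case {\rm(P)}, $|E_r|\le C$. In case {\rm(C)}, $|E_r|\le C\min(r^{-1},r^{-1/2})$. In both cases
\begin{equation}\label{flux}
\sup_{a\in\R}\int_0^t(\omega\Pi_\pm)(s,a\pm s)\,ds\le C .
\end{equation}
Here $\omega=1$ in case {\rm(P)}. In case {\rm(C)}, $\omega=rh$ and the integrand is taken to be zero where $r=a\pm s\le0$.
\end{lemma}

In planar symmetry we combine this with the bound on transverse velocities from \cite[Lemma 2.3]{PS}.

\begin{lemma}[Planar fields]\label{L3}
Assume {\rm(P)} and let $k>n+2$. Then
$$\|\la w\ra^kf(t)\|_\infty+\Lambda(t)+\|E_1(t)\|_\infty+\|F_\pm(t)-F^0_\pm(\cdot\mp t)\|_\infty\le C .$$
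The constant depends only on $T$, $k$, $\|\la w\ra^kf^0\|_\infty$, $\|v_0^2f^0\|_1$, $\|F^0\|_2$, $\|\phi\|_1$, and the bound in {\rm(P)}.
\end{lemma}

In case (C) define the potentials
$$\Psi=\int_0^rB_3(t,r')\,r'dr',\qquad A=-\int_0^rB_\theta^0(r')\,dr'-\int_0^tE_3(s,r)\,ds .$$
Fix a smooth function $\varrho$ with $\varrho=1$ on $[0,1]$, $0\le\varrho'\le1$, and $\varrho'=1$ on $[2,\infty)$. We measure the canonical momenta by
$$p_1=\frac{rv_\theta+\Psi}{\varrho(r)},\qquad p_2=v_3+A,\qquad \ell=1+|p_1|+|p_2|,$$
and the field by the number $Q(t)\geq1$ given by
$$Q(t)^{3/2}=1+\sup_{s\le t}\|h^{1/2}F(s)\|_\infty .$$
The last two lemmas are the two estimates described in the introduction.

\begin{lemma}[Cylindrical velocities]\label{L4}
Assume {\rm(C)}. Then $h|w|\le C\ell$, and for every $k\geq0$
$$f(t,x,v)\le C_k\Big(\ell+\frac{|v|}{Q(t)}\Big)^{-k}.$$
\end{lemma}

\begin{lemma}[Cylindrical fields]\label{L5}
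Assume {\rm(C)}. Then
$$\|h^{1/2}F(t)\|_\infty\le CQ(t)^{7/6}\log\big(2+\|F(t)\|_{H^{3/2}}\big).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that the maximal time $T$ is finite. In case (P), Lemma \ref{L3} bounds $\|F\|_\infty$, so $M$ is bounded by \eqref{wt}. In case (C), Lemma \ref{L4} gives $M\le CQ^9$. Then \eqref{poly} and Lemma \ref{L5} give
$$Q(t)^{3/2}\le CQ(t)^{7/6}\log(2+Q(t))\qquad(t<T).$$
Hence $Q$, and with it $M$, is bounded. Both cases contradict Theorem \ref{T1}.
\end{proof}

\section{Proofs of Lemmas and Estimates}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $W$ be a Brownian motion in $\R^n$, and solve
$$d\hat X=-(\hat V_1,\dots,\hat V_d)\,d\tau,\qquad d\hat V=-K(t-\tau,\hat X,\hat V)\,d\tau+\sqrt2\,dW$$
starting from $(x,v)$. The coefficients are locally Lipschitz with linear growth, so the solution exists on $[0,t]$. Set $Z(s)=(\hat X,\hat V)(t-s)$. It\^o's formula reads
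$$d\,\psi(t-\tau,\hat X,\hat V)=(\Delta_v\psi-\cT\psi)\,d\tau+\sqrt2\,\nabla_v\psi\cdot dW .$$
The choice $\psi=f$ gives \eqref{rep}. In general we get \eqref{ito} with
$$R_\psi(s)=-\int_{t-s}^t\big(\Delta_v\psi\,d\tau+\sqrt2\,\nabla_v\psi\cdot dW\big),$$
and the Burkholder-Davis-Gundy inequality bounds the moments of $R_\psi^*$. Since $|\cT v_0|\le|E|$, we have $v_0\le\la V(0)\ra+\int_0^t\|E\|_\infty ds+R^*_{v_0}$. Raise this to the power $k$, multiply by $f^0(Z(0))$, and take expectations to obtain \eqref{wt}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Integration by parts gives conservation of mass and
$$\frac d{dt}\Big(\iint|v|^2f\,dv\,dx+\int|F|^2dx\Big)=2n\|f^0\|_1,$$
which proves \eqref{en}. In case (P), $|E_1|\le\|\rho-\phi\|_1$. In case (C),
$$2\pi rE_r=\int_{|y|<r}(\rho-\phi)\,dy.$$
As $f$ is bounded, $\rho\le C(\int|v|^2f\,dv)^{n/(n+2)}$. Also $\phi=\rho(0)-\nabla\cdot E^0$ is bounded. So $\rho-\phi$ is bounded in $L^1\cap L^{4/3}$, and the estimate of $E_r$ follows.

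Next put
$$m=\int(u\mp1)f\,dv+\te\cdot\tb,\qquad m'=\int u(u\mp1)f\,dv+\tfrac12\big(|\te|^2+|\tb|^2\big),$$
and $\mathcal E=\int v_0^2f\,dv+|F|^2$, so that $|m|+|m'|\le C\mathcal E$. We compute with \eqref{Tu} and \eqref{max}. The terms $j'\cdot\tb$ cancel and $\Delta_vu=0$, so
$$\partial_tm+\partial_rm'=E_r\rho+\big[O(\mathcal E/r)\big],\qquad m'\mp m=\Pi_\pm+\tfrac12|F_\mp|^2 .$$
In case (C) extend $\omega$ by zero to $r\le0$. For $r>0$ it satisfies $\omega\le r$, $|\omega'|+\omega/r\le3r$, and $\omega|E_r|\le Cr$. Thus in both cases \eqref{en} gives
$$\frac d{ds}\int_{a\pm s}^\infty\omega m\,dr=\big(\omega(m'\mp m)\big)(s,a\pm s)+O(1),$$
and the integral on the left is $O(1)$, uniformly in $a$. Integration in $s$ proves \eqref{flux}.
\end{proof}

We will use \eqref{flux} through the following inequality. If $f\le g(w)$ at some $(t,x)$, then for every weight $\beta(w)\geq0$
\begin{equation}\label{int}
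\int\beta f\,dv\le C\Big(\int\beta^{3/2}g\,dw\Big)^{2/3}\Pi_\pm^{1/3}.
\end{equation}
Indeed, $\int f\,du\le2\lambda g+\lambda^{-2}\int(u\mp1)^2f\,du$. Optimize in $\lambda>0$ and apply H\"older's inequality in $w$.

\begin{proof}[Proof of Lemma \ref{L3}]
Let $\alpha=\int_0^t\te\,ds$. By \eqref{max}, $\partial_x\alpha=\tb(0)-\tb(t)$, so \eqref{en} bounds $\alpha$ in $H^1(\R)\subset L^\infty$. Hence $\mathsf A=\int_0^x\tb(0,y)\,dy-\alpha$ is bounded. Since $\cT w=\te-u\tb$, we have $\cT(w+\mathsf A)=0$. By \eqref{ito}, applied to each component,
$$|w|\le|w(0)|+C+R^*_{w+\mathsf A},$$
where $w(0)$ is the transverse part of $V(0)$. As in the proof of \eqref{wt}, this gives $f\le C\la w\ra^{-k}$.

Because $k>n+2$, the function $\la w\ra^{3-k}$ is integrable on $\R^{n-1}$. Taking $\beta=\la w\ra^2$ in \eqref{int} we find
$$\int v_0^2f\,dv\le C\big(\Pi_\pm^{1/3}+\Pi_\pm\big).$$
So $\Lambda\le C$ by \eqref{flux}. The bound on $E_1$ is in Lemma \ref{L2}, and the remaining bound follows from
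\begin{equation}\label{ray}
F_\pm(t,x)=F_\pm^0(x\mp t)-\int_0^tj'(s,x\mp(t-s))\,ds .
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Fix $(t,x,v)$ and write $Q=Q(t)$. All estimates below are for times in $[0,t]$.

\emph{Step 1: the potentials.} By \eqref{max}, $\partial_t\Psi=-rE_\theta$ and $\partial_rA=-B_\theta$. Also $\cT(rv_\theta)=r(E_\theta-uB_3)$ and $\cT v_3=E_3+uB_\theta$. Therefore
\begin{equation}\label{Tp}
\cT p_1=-\frac{u\varrho'}{\varrho}\,p_1,\qquad \cT p_2=0 .
\end{equation}
The Cauchy-Schwarz inequality and \eqref{en} give $|\Psi|\le Cr$. The radial function $\alpha=A-A|_{t=0}$ is bounded in $H^1(\R^2)$ by \eqref{en}, so $r\alpha^2\le2\int_r^\infty|\alpha\,\partial_r\alpha|\,r'dr'\le C$. Thus $|A|\le Ch^{-1/2}$. Since $r/\varrho$ is comparable to $h$, it follows that $h|w|\le C\ell$.

We use the bound on $A$ for $r\geq Q^{-3/2}$, and integrate $|\partial_rA|\le Q^{3/2}r^{-1/2}$ for smaller $r$. This gives $|A|\le CQ^{3/4}$, and so
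\begin{equation}\label{v3}
|v_3|\le CQ\ell .
\end{equation}

Choose $\eps\in(0,1)$ such that $|F|\le\eps^{-1/2}$ on $[0,t]\times\R^2$. No constant will depend on $\eps$. With $r_\eps=\sqrt{r^2+\eps^2}$ we have
\begin{equation}\label{Fe}
|F|\le2Q^{3/2}r_\eps^{-1/2}\qquad(r\le1).
\end{equation}
We correct the speed by a virial term, of the kind used for dispersive estimates in \cite{Pe}:
$$\eta(r)=r\,r_\eps^{-1/2}\la r\ra^{-1/2},\qquad \psi=\big(Q^2+|v|^2-Q^{1/2}\eta u\big)^{1/2}.$$
Then
\begin{equation}\label{eta}
0\le\eta\le h^{1/2},\qquad \eta'\geq\frac{\eta}{2r\la r\ra^2},\qquad \frac12\le\frac{\psi^2}{Q^2+|v|^2}\le\frac32 .
\end{equation}
Let $\chi(r)$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Since $ru=x\cdot v$, the four functions $p_1,p_2,\chi u,\psi$ are $C^1$ across the axis. Their first two derivatives in $v$ are continuous and bounded by absolute constants. Take the path of Lemma \ref{L1} and define
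$$\Xi=1+|V(0)|+R^*_{p_1}+R^*_{p_2}+R^*_{\chi u}+R^*_\psi .$$
We will show that, almost surely,
\begin{equation}\label{claim}
\ell(t,x,v)+|v|/Q\le C\,\Xi^3 .
\end{equation}
This proves the lemma, by \eqref{rep} and the bound $\mathbb E[\Xi^{3k}f^0(Z(0))]\le C_k\|v_0^{3k}f^0\|_\infty$.

From now on all functions are evaluated along the path. Let $\ell_*=\sup_s\ell(s)$, and let $U$ be the least nonnegative number such that $u(s)\geq-U$ whenever $r(s)\geq1$. Both are finite.

\emph{Step 2: the inward speed.} We claim that
\begin{equation}\label{U}
U\le C\big(\Xi+\ell_*^{2/3}\big).
\end{equation}
We may assume $U\geq4\Xi\geq4$. Choose $s_1$ with $r(s_1)\geq1$ and $u(s_1)=-U$. Going backward in time from $s_1$, the radius increases as long as $u<0$. Since $|V(0)|<U/2$, there is $s_0<s_1$ such that $u(s_0)=-U/2$, while $u\le-U/2$ and $r\geq1$ on $[s_0,s_1]$.

On this interval the particle outruns both families of waves, and this limits the field it can meet. Let $\mu_\pm=\la F_\pm\ra-1$, and for $r\geq1$ let
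$$I(s,r)=\int_r^\infty(\mu_++\mu_-)(s,r')\,dr'.$$
As $\mu_\pm\le|F_\pm|^2$, \eqref{en} gives $0\le I\le C$. Since $|\nabla\la y\ra|\le\min(1,|y|)$, \eqref{max} gives
$$|(\partial_t\pm\partial_r)\mu_\pm|\le C\big(|j'|+|F|^2\big)\qquad(r\geq1),$$
and the right side has bounded integral over $[1,\infty)$. Hence, on $[s_0,s_1]$,
$$\frac d{ds}I(s,r(s))=\sum_\pm(\pm1-u)\mu_\pm+O(1)\geq\frac U4(\mu_++\mu_-)-C .$$
So $\int_{s_0}^{s_1}\mu_\pm\,ds\le C/U$. From $|F_\pm|\le\mu_\pm+\sqrt{2\mu_\pm}$ we obtain $\int_{s_0}^{s_1}|\tb|\,ds\le CU^{-1/2}$.

Now apply \eqref{ito} to $\chi u$. The centrifugal term in \eqref{Tu} is nonnegative, and for $r\geq1$ we have $|E_r|\le C$ and $|w|\le C\ell_*$. Thus
$$U/2=u(s_0)-u(s_1)\le C\Xi+C\ell_*U^{-1/2},$$
which implies \eqref{U}.

\emph{Step 3: the canonical momenta.} Along the path $\varrho\geq1$ and $\dot\varrho\geq-U$. Therefore
$$\varrho|_{s=0}+\int_0^s|\dot\varrho|\,d\tau\le C(1+U)\,\varrho|_s .$$
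By \eqref{ito} and \eqref{Tp},
$$\frac d{ds}\big[\varrho\,(p_1-R_{p_1})\big]=-\dot\varrho\,R_{p_1}.$$
Since $A$ is bounded at time zero, $\ell(0)\le C\Xi$. It follows that $|p_1|\le C\Xi(1+U)$ and $|p_2|\le C\Xi$ on $[0,t]$. By \eqref{U}, $\ell_*\le C\Xi(\Xi+\ell_*^{2/3})$, and hence
\begin{equation}\label{ell}
\ell_*\le C\,\Xi^3 .
\end{equation}

\emph{Step 4: the speed.} By \eqref{Tu},
$$2\psi\,\cT\psi=2v\cdot E-Q^{1/2}\Big(\eta'u^2+\frac\eta rv_\theta^2+\eta(E_r+w\cdot\tb)\Big).$$
For $r\geq1$ we have $|E_r|\le C$, $|w|\le C\ell$, and $|F|\le Q^{3/2}$. The right side is then at most $C\psi+CQ^2\ell$, so $\cT\psi\le CQ\ell$.

For $0<r\le1$, \eqref{eta} and \eqref{v3} give
$$\eta'u^2+\frac\eta rv_\theta^2\geq c\,r_\eps^{-1/2}\big(\psi^2-CQ^2\ell^2\big),\qquad
\eta|w|\le(r|w|)^{1/2}|w|^{1/2}\le C(\ell\psi)^{1/2}.$$
With \eqref{Fe} this yields
$$2\psi\,\cT\psi\le Q^{1/2}r_\eps^{-1/2}\Big(CQ\psi+CQ^{3/2}(\ell\psi)^{1/2}+CQ^2\ell^2-c\psi^2\Big),$$
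which holds at $r=0$ as well, by continuity. The right side is negative if $\psi\geq C_1Q\ell$ with $C_1$ large.

Thus $\cT\psi\le CQ\ell_*$ at every time at which $\psi\geq C_1Q\ell_*$. Apply \eqref{ito} from the last time at which $\psi\le C_1Q\ell_*$, or from time zero if there is none. We get $\psi(t)\le CQ(\ell_*+\Xi)$. Together with \eqref{ell} this proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
Write $Q=Q(t)$ and $\kappa=\min(Q,1/h)$. By Lemma \ref{L4} we have $|w|/\kappa\le C(\ell+|v|/Q)$, and so $f\le C\la w/\kappa\ra^{-6}\la p_2\ra^{-2}$ on $[0,t]$. The integral of this bound against $|w|^{3/2}dw$ is at most $C\kappa^{5/2}$. Hence \eqref{int} gives
$$|j'|\le C\kappa^{5/3}\Pi_\pm^{1/3}.$$
We integrate along the part of the ray $r=a\pm s$, $0\le s\le t$, on which $r>0$. H\"older's inequality and \eqref{flux} give
\begin{equation}\label{cur}
\int r^{1/2}|j'|\,ds\le C\Big(\int r^{3/4}\omega^{-1/2}\kappa^{5/2}ds\Big)^{2/3}\le CQ^{7/6}\la a\ra^{1/6}.
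\end{equation}
Here we used $\int_0^1r^{-1/4}\min(Q,1/r)^{5/2}dr\le CQ^{7/4}$, and the fact that the second integrand equals $r^{1/4}$ for $r\geq1$.

Let $E'=E-E_re_r$, which is the divergence-free part of $E$, and identify $j'$ with the divergence-free field $j_\theta e_\theta+j_3e_3$. Then $(E',B)$ is the sum of a free wave, bounded in $H^2$, and
$$\tilde F=\int_0^t\Big(-\cos((t-s)|D|)\,j'(s),\ \frac{\sin((t-s)|D|)}{|D|}\nabla\times j'(s)\Big)ds .$$
Expand $j_\theta$ and $j_3$ by the Hankel transforms of orders one and zero. The Bessel functions satisfy $\nabla\times(J_1(\lambda r)e_\theta)=\lambda J_0(\lambda r)e_3$ and $\nabla\times(J_0(\lambda r)e_3)=\lambda J_1(\lambda r)e_\theta$. So for $N\geq2$ each cylindrical component of $P_N\tilde F(t,r)$ is bounded by an expression
$$\int_0^t\!\!\int_0^\infty|\mathcal K_N(t-s,r,r')|\,|j'(s,r')|\,r'dr'\,ds,$$
where
$$\mathcal K_N(\tau,r,r')=\int_0^\infty e^{i\lambda\tau}J_l(\lambda r)J_{l'}(\lambda r')\,\varphi(\lambda/N)\,\lambda\,d\lambda,$$
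$l,l'\in\{0,1\}$, and $\varphi\in C_c^\infty(0,\infty)$ is real. The classical asymptotic expansion lets us write $J_l(z)=z^{-1/2}\sum_\pm e^{\pm iz}\alpha_\pm(z)$, with $|\alpha_\pm^{(m)}(z)|\le C_mz^{-m}$ for all $z>0$. Two integrations by parts in $\lambda$ therefore give
$$|\mathcal K_N(\tau,r,r')|\le C(rr')^{-1/2}\sum_{\pm,\pm}N\la N(\tau\pm r\pm r')\ra^{-2}.$$
Substitute $r'=a+s$ in the terms containing $+r'$, and $r'=a-s$ in the others. By \eqref{cur},
$$|P_N\tilde F(t,r)|\le Cr^{-1/2}Q^{7/6}\sum_{\pm,\pm}\int_\R\frac{N\la a\ra^{1/6}\,da}{\la N(t\pm r\pm a)\ra^{2}}\le Ch^{-1/2}Q^{7/6}.$$
We use this for $2\le N\le N_1$. For $N=1$ and $N>N_1$ we apply Bernstein's inequality to $(E',B)$, and for $E_r$ we use Lemma \ref{L2}. Altogether
$$\|h^{1/2}F(t)\|_\infty\le CQ^{7/6}\log N_1+CN_1^{-1/2}\|F(t)\|_{H^{3/2}}.$$
It remains to take $N_1=(2+\|F(t)\|_{H^{3/2}})^2$.
\end{proof}

\section{Local Existence and Continuation}

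We now prove Theorem \ref{T1}. From the preceding sections we use only \eqref{wt} and \eqref{en}, which require no symmetry.

First let $F$ be a prescribed smooth field, bounded in every $H^l$. The force $K$ is divergence free in $v$, and its magnetic part annihilates radial weights. So if $\cT g-\Delta_vg=\nabla_v\cdot G+G_0$, then
\begin{equation}\label{lin}
\frac d{dt}\|v_0^kg\|_2^2\le C(1+\|E\|_\infty)\|v_0^kg\|_2^2+C\|v_0^kG\|_2^2+C\|v_0^kG_0\|_2^2,
\end{equation}
the terms containing $\nabla_vg$ having been absorbed by the dissipation. Let $\cT f=\Delta_vf$ and take $g=\partial_x^\alpha\partial_v^\beta f$. Then $G$ and $G_0$ involve only derivatives of $f$ with a smaller value of $|\alpha|+2|\beta|$, and at most one extra power of $v_0$. By induction all weighted Sobolev norms of $f$ are bounded. These bounds are uniform when $v\times B$ is multiplied by a radial cutoff. With the cutoff the force is bounded, and the linear problem has a solution in $L^2_{t,x}H^1_v$ by \cite[Proposition A.1]{De}, as in \cite[Section 4]{PS}. Removing the cutoff gives a smooth solution. It is nonnegative by \eqref{rep}, and $\frac d{dt}\|v_0^kf\|_1\le C(1+\|E\|_\infty)\|v_0^kf\|_1$.

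Let $Y_{l,k}=\|v_0^kf\|_{L^2_vH^l_x}$ and $Y_{-1,k}=0$. For $1\le|\alpha|\le l$ we have Moser's inequality
$$\|\partial_x^\alpha(Fg)-F\partial_x^\alpha g\|_2\le C\big(\|\nabla F\|_\infty\|g\|_{H^{l-1}}+\|F\|_{H^l}\|g\|_\infty\big).$$
With \eqref{lin} it gives
\begin{equation}\label{Y}
\frac d{dt}Y_{l,k}^2\le C(1+\|F\|_{H^3})^2\big(Y_{l,k}^2+Y_{l-1,k+1}^2\big)+C\|v_0^{k+3}f\|_\infty^2\|F\|_{H^l}^2 .
\end{equation}
Let $\mathcal S(F)$ solve Maxwell's evolution equations with data $F^0$ and the current of $f$. Then
$$\|\mathcal S(F)(t)\|_{H^l}\le\|F^0\|_{H^l}+C\int_0^tY_{l,3}\,ds.$$
By \eqref{wt} and \eqref{Y}, $\mathcal S$ preserves the bound $\|F\|_{H^3}\le\|F^0\|_{H^3}+1$ on an interval $[0,T_0]$. Its length depends only on
\begin{equation}\label{ctl}
\|F\|_{H^3}+Y_{3,6}+\|v_0^9f\|_\infty
\end{equation}
at time zero. Induction on $l$ in \eqref{Y} shows that the iterates $F^{(m)}=\mathcal S^m(F^0)$ satisfy
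$$\|F^{(m+1)}(t)\|_{H^l}^2\le C_l+C_l\int_0^t\|F^{(m)}\|^2_{H^l}\,ds.$$
So they and their densities are bounded in all the norms of a smooth solution on $[0,T_0]$. For the differences $\delta F,\delta f$ of two such fields and their densities, \eqref{lin} gives
$$\frac d{dt}\|v_0^3\,\delta f\|_2^2\le C\|v_0^3\,\delta f\|_2^2+C\|\delta F\|_2^2 .$$
Hence the iterates converge in $L^2$, and by interpolation in the higher Sobolev norms. The same inequality proves uniqueness. The constraints propagate because $\partial_t\rho+\nabla\cdot j=0$. Finally, by \eqref{wt} and \eqref{Y}, the quantity \eqref{ctl} stays bounded on a finite interval if $\|F\|_{H^3}$ does. Thus the solution continues as long as $\|F\|_{H^3}$ is bounded.

Now assume $T<\infty$. Below, norms in time are taken over $[0,t]$ with $t<T$. The next lemma combines the hypoelliptic gain of one third of a derivative \cite{Bo} with the gain of one half for velocity averages \cite{JV}. We give a short proof in the spirit of the energy method of \cite{AL,JLT}.

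\begin{lemma}\label{L6}
For $\sigma\geq0$,
$$\|v_0^3f\|_{L^2_{t,v}H_x^{\sigma+1/3}}+\|F\|_{L^\infty_tH^{\sigma+1/2}}\le C\big(1+\|v_0^3Kf\|_{L^2_{t,v}H_x^\sigma}\big).$$
\end{lemma}

\begin{proof}
Take the Fourier transform in $x$, fix $\xi$, and let $\|\cdot\|$ be the norm of $L^2_v$. Put
$$D^2=\|v_0^3\hat f^0\|^2+\int_0^t\|v_0^3\widehat{Kf}\|^2ds,\qquad G=\nabla_v\hat f-\widehat{Kf},$$
so that $(\partial_t+iv\cdot\xi)\hat f=\nabla_v\cdot G$. The energy estimate gives
\begin{equation}\label{D}
\sup_{s\le t}\|v_0^3\hat f\|^2+\int_0^t\big(\|v_0^3\nabla_v\hat f\|^2+\|v_0^3G\|^2\big)ds\le CD^2 .
\end{equation}
Let $|\xi|\geq1$, and split $v=(v_\parallel,v_\perp)$ along $\xi$. Let $g=m(v)\hat f$, where $|m|+|\nabla m|\le Cv_0^3$. Denote by $\tilde g(s,\zeta,v_\perp)$ its Fourier transform in $v_\parallel$, and set $\Theta(s,\zeta)=\int|\tilde g|^2dv_\perp$. We have
$$(\partial_s+iv\cdot\xi)g=\nabla_v\cdot(mG)-\nabla m\cdot G.$$
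Integration by parts in $v_\perp$ and Plancherel's theorem give
$$\int\big|(\partial_s-|\xi|\partial_\zeta)\Theta\big|\,d\zeta\le C\|g\|_{H^1_v}\|v_0^3G\| .$$
Integrate $(\partial_s-|\xi|\partial_\zeta)\Theta$ over $0<s<t$, $\zeta>a$. By \eqref{D},
\begin{equation}\label{Th}
\int_0^t\Theta(s,a)\,ds\le C|\xi|^{-1}D^2\qquad\text{for all }a\in\R .
\end{equation}
First take $m=v_0^3$. Using \eqref{Th} for $|\zeta|\le|\xi|^{1/3}$ and the bound on $\nabla_vg$ for larger $|\zeta|$, we find
$$\int_0^t\|v_0^3\hat f\|^2ds\le C\la\xi\ra^{-2/3}D^2.$$
Next take $m=v_i\la v_\perp\ra^2$. Since $\la v_\perp\ra^{-2}\in L^2(\R^{n-1})$, we have $|\hat j_i|^2\le C\Theta(s,0)$, so
$$\int_0^t|\hat j|^2ds\le C\la\xi\ra^{-1}D^2.$$
Both bounds hold for $|\xi|\le1$ by \eqref{D}. Multiply them by the appropriate powers of $\la\xi\ra$ and integrate. The lemma follows because the Maxwell group is unitary on $H^{\sigma+1/2}$.
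\end{proof}

To estimate $Kf$ we interpolate the regularity just gained with the pointwise bound on $f$. This step also absorbs the extra power of $v$ in the magnetic force.

\begin{lemma}\label{L7}
Let $2\le q<\infty$ and $k>(q+9)/2$. There is $\nu_q$, depending only on $q$, such that
$$\|F\|_{L^\infty_tH^{(q+1)/6}}\le CL^{\nu_q},\qquad\text{where }\ L=1+\|v_0^kf\|_{L^\infty_{t,x,v}}+\|F\|_{L^\infty_tL^q}.$$
\end{lemma}

\begin{proof}
Let $\sigma=(q-2)/6$, and let $Y<\infty$ be the left side in Lemma \ref{L6}. If $q=2$, that lemma gives $Y\le CL^2$ directly. Otherwise put $\theta=1-2/q\in(0,1)$, so that $\sigma=\theta(\sigma+1/3)$. For functions of $x$ we use the Kato-Ponce inequality \cite{GO} and the fractional Gagliardo-Nirenberg inequality \cite{BM}:
\begin{gather*}
\|Fg\|_{H^\sigma}\le C\big(\|F\|_{H^\sigma}\|g\|_\infty+\|F\|_q\|\la D\ra^\sigma g\|_{2/\theta}\big),\\
\|\la D\ra^\sigma g\|_{2/\theta}\le C\|g\|_\infty^{1-\theta}\|g\|_{H^{\sigma+1/3}}^\theta .
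\end{gather*}
With $g=f(s,\cdot,v)$ they give
$$v_0^3\|Kf\|_{H^\sigma_x}\le CLv_0^{4-k}\|F\|_{H^\sigma}+CL\big(Lv_0^{3+q/2-k}\big)^{1-\theta}\big(v_0^3\|f\|_{H_x^{\sigma+1/3}}\big)^\theta .$$
Both $v_0^{4-k}$ and $v_0^{3+q/2-k}$ lie in $L^2(\R^n)$. Also $\|F\|_{H^\sigma}\le CY^{\sigma/(\sigma+1/2)}$ by \eqref{en}. H\"older's inequality and Lemma \ref{L6} now give
$$Y\le C\big(1+LY^{\sigma/(\sigma+1/2)}+L^{2}Y^\theta\big).$$
Both powers of $Y$ are less than one, and $\sigma+1/2=(q+1)/6$.
\end{proof}

We can now complete the proof of Theorem \ref{T1}. The inequality $q+16/q\geq8$ is equivalent to
$$\frac{q+1}6\geq3\Big(\frac12-\frac8{9q}\Big).$$
Hence $H^{(q+1)/6}(\R^d)\subset L^{9q/8}(\R^d)$ for all $q\geq2$ and $d\le3$. Starting from \eqref{en}, apply Lemma \ref{L7} with $k=9$ and $q=q_i=2(9/8)^i$, for $i=0,\dots,12$ in turn. This is allowed because $8<q_{12}<9$. We obtain
$$\|F(t)\|_{H^{(q_{12}+1)/6}}\le CM(t)^\nu,\qquad (q_{12}+1)/6>3/2,$$
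which proves \eqref{poly}.

If $M$ is bounded on $[0,T)$, this estimate bounds $F$ in $L^2\cap L^\infty$. Then $v_0^{14}f$ is bounded by \eqref{wt}, and Lemma \ref{L7} with $q=17$ bounds $F$ in $H^3$. The solution therefore continues past $T$, which is a contradiction. \qed

\section{Rough Data in One Space Dimension}

In this section $d=1$, and we prove Theorem \ref{T3}. We use the planar notation of Section 2, and put $\cL=\partial_t+u\partial_x-\Delta_v$. Densities are compared in the Hellinger distance. Inequality \eqref{hel} below is an analytic form of a familiar consequence of Girsanov's theorem.

\begin{lemma}\label{L8}
Let $(f,F)$ and $(\tilde f,\tilde F)$ be admissible solutions with backgrounds $\phi,\tilde\phi$. Denote differences by $\delta$, and let $H(t)=\|f(t)^{1/2}-\tilde f(t)^{1/2}\|_2^2$. For almost every $t\le T$,
$$H(t)+\|\delta E_1(t)\|_\infty^2+\|\delta F_\pm(t)\|_2^2\le C\big(H(0)+\|\delta F^0\|_2^2+\|\delta\phi\|_1^2\big).$$
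The constant depends only on $T$, the two masses, and the two values of $\Lambda(T)$.
\end{lemma}

\begin{proof}
For a smooth cutoff $\chi$ we have
\begin{equation}\label{loc}
\cL(\chi f)=-\nabla_v\cdot\big((\chi K+2\nabla_v\chi)f\big)+(\cT\chi+\Delta_v\chi)f .
\end{equation}
If $\chi$ has compact support in $(x,v)$, the right side is in $L^2_{t,x}H_v^{-1}$. Mollification in $x$ commutes with $\cL$. By the energy estimate, the mollifications of $\chi f$ converge in $C_tL^2\cap L^2_{t,x}H^1_v$. The same holds for $\tilde f$, and this justifies the chain rule locally, up to $t=0$.

Let $\Sigma=\sqrt{(f+\eps)(\tilde f+\eps)}$, $z=\nabla_v\log\frac{f+\eps}{\tilde f+\eps}$, and $\bar K=(K+\tilde K)/2$. The chain rule gives
$$\cL\Sigma+\nabla_v\cdot(\bar K\Sigma)=\frac\Sigma4\big(|z|^2-\delta K\cdot z\big)\geq-\frac\Sigma{16}|\delta K|^2 .$$
Let $\eps\to0$ in the resulting distributional inequality. Then test it with $\chi_0(|x|/R)\chi_0(|v|/R)$, where $\chi_0\geq 0$ is smooth, equal to $1$ on $[0,1]$, and supported in $[0,2]$. The magnetic term vanishes. The function $\int_{R\le|v|\le2R}\Sigma\,dv$ is $O(R^n)$ in $L^\infty_x$ and $O(R^{-2})$ in $L^1_x$, so the electric term is $O(R^{-1}R^{(n-2)/2})$. This and the other cutoff errors tend to zero as $R\to\infty$. The same test functions show that both masses are conserved. Since $H=\iint(f+\tilde f-2\Sigma)\,dv\,dx$, we obtain
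\begin{equation}\label{hel}
H(t)\le H(0)+\frac18\int_0^t\!\!\iint|\delta K|^2\sqrt{f\tilde f}\,dv\,dx\,ds .
\end{equation}

Gauss's law gives $\|\delta E_1\|_\infty\le\|\delta\phi\|_1+\|\delta f\|_1\le\|\delta\phi\|_1+C\sqrt H$. Next define
$$D_\pm(t,a)=|\delta F^0_\pm(a)|+\int_0^t|\delta j'(s,a\pm s)|\,ds .$$
By \eqref{ray}, $|\delta F_\pm(s,a\pm s)|\le D_\pm(t,a)$ for $s\le t$. Factor $\delta f$ as a difference of squares, and apply the Cauchy-Schwarz inequality in $(s,v)$ along the ray. The bounds on $\Lambda$ give
$$\|D_\pm(t)\|_2^2\le2\|\delta F^0_\pm\|_2^2+C\int_0^tH\,ds .$$
Integrating along the rays once more,
$$\int_0^t\!\!\iint v_0^2|\delta F_\pm|^2(f+\tilde f)\,dv\,dx\,ds\le C\|D_\pm(t)\|_2^2 .$$
Since $|\delta K|\le|\delta E_1|+Cv_0(|\delta F_+|+|\delta F_-|)$, the lemma follows from \eqref{hel} and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
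Uniqueness follows from Lemma \ref{L8}. For existence, truncate and mollify $f^0$ to get $f_m^0\in C_c^\infty$, and mollify $F^0$ to get $F^0_m$. Set $\phi_m=\int f_m^0\,dv-\partial_xE^0_{1,m}$. These data are smooth. Moreover $f_m^0\to f^0$ and $\phi_m\to\phi$ in $L^1$, $F_m^0\to F^0$ in $L^2$, and the quantities listed in Lemma \ref{L3} are bounded in $m$.

Theorem \ref{T2} gives global solutions, for which \eqref{en} and Lemma \ref{L3} hold uniformly. By Lemma \ref{L8}, $(f_m,E_{1,m},F_{\pm,m})$ is a Cauchy sequence in $C([0,T];L^1\times L^\infty\times L^2)$. The uniform bounds then imply that $j_m$ converges in $L^1$ and $K_mf_m$ in $L^1_{\rm loc}$. So the limit solves (VMFP), and it is admissible by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Now $F^0$ is bounded. Lemma \ref{L3} and \eqref{wt}, applied to the approximations, show that $F$ and $v_0^kf$ are bounded on $[0,T]$.

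\emph{Step 1: estimates for $f$.} Kolmogorov's solution operator for $\cL$ is
$$S(t)g(x,v)=\int\frac{e^{-|v-v'|^2/4t}}{(4\pi t)^{n/2}}\,\big(e^{t^3\partial_x^2/12}g\big)\Big(x-\frac t2(u+u'),v'\Big)dv',$$
and
\begin{equation}\label{duh}
f(t)=S(t)f^0-\int_0^tS(t-s)\nabla_v\cdot(Kf)(s)\,ds .
\end{equation}
The $v'$-gradient of the kernel has $L^1$ norm $O(t^{-1/2})$. So \eqref{duh} shows that $f$ is continuous, and then so are $\rho$ and $j$. Since $\partial_tE_1=-j_1$ and $\partial_x(E_1-E_1^0)=\rho-\rho(0)$, the field $E_1$ is $C^1$ and is bounded in $C^{1/2}_x$.

Write $|g|_m=\|v_0^mg\|_\infty$ and let $N\geq2$. Recall that $\|e^{\tau\partial_x^2}P_Ng\|_\infty\le Ce^{-cN^2\tau}\|P_Ng\|_\infty$. After an integration by parts in $v'$ this gives
\begin{equation}\label{sg}
|P_NS(t)\nabla_v^lg|_m\le Ct^{-l/2}e^{-cN^2t^3}|P_Ng|_m\qquad(l=0,1).
\end{equation}
Put $a_N(m)=\int_0^T|P_Nf|_m\,dt$ and $b_N(m)=\int_0^T|P_N(Kf)|_m\,dt$. By \eqref{duh} and \eqref{sg},
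\begin{equation}\label{ab}
a_N(m)\le CN^{-2/3}+CN^{-1/3}b_N(m)\qquad(0\le m\le k-1).
\end{equation}

\emph{Step 2: estimates for the field.} Let $G_\pm(t,x)=F_\pm(t,x)-F^0_\pm(x\mp t)$, and define
$$\mathcal A_t(a)g(x)=\int_0^t\big(e^{s^3\partial_x^2/3}g\big)(x-sa)\,ds .$$
The formula for $S$ gives $\int wS(s)g\,dv=\int w\,(e^{s^3\partial_x^2/3}g)(x-su,v)\,dv$. Hence \eqref{ray} and \eqref{duh} become
\begin{align*}
G_\pm(t,x)={}&-\int w\,\big[\mathcal A_t(u\mp1)f^0\big](x\mp t,v)\,dv\\
&+\int_0^t\!\!\int w\,\big[\mathcal A_{t-s}(u\mp1)\nabla_v\cdot(Kf)(s)\big](x\mp(t-s),v)\,dv\,ds .
\end{align*}
For $l=0,1$ we claim that
$$\|\partial_a^l\mathcal A_t(a)P_Ng\|_\infty\le\frac{CN^{l/3-1}}{|a|+N^{-1/3}}\,\|P_Ng\|_\infty .$$
Indeed, a direct estimate gives the factor $\int_0^\infty(Ns)^le^{-cN^2s^3}ds=CN^{l/3-2/3}$. Alternatively, write the translation as $e^{-sa\partial_x}=-(a\partial_x)^{-1}\partial_se^{-sa\partial_x}$ and integrate by parts in $s$. This gives the factor $CN^{l/3}/(N|a|)$, and the claim follows.

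Now integrate by parts in $v$ in the second term of $G_\pm$. For $m>n$ we have $\int v_0^{1-m}(|u\mp1|+N^{-1/3})^{-1}dv\le C\log N$. With $g_N(v)=\|P_Nf^0(\cdot,v)\|_\infty$ we therefore get
$$\|P_NG_\pm(t)\|_\infty\le\frac CN\int\frac{v_0\,g_N(v)\,dv}{|u\mp1|+N^{-1/3}}+CN^{-2/3}(\log N)\,b_N(m).$$
We have $g_N\le Cv_0^{-k}$, and $\int g_N^q\,dv\le CN^{-\gamma}$ by \eqref{mod}. Choose $\bar q>q$ so large that $v_0g_N\le Cg_N^{q/\bar q}v_0^{-n-1}$. H\"older's inequality with exponent $\bar q$ then bounds the integral by $CN^{-\eps_1}$, where $\eps_1=(\gamma-1/3)/\bar q>0$. Thus
\begin{equation}\label{G}
\|P_NG_\pm(t)\|_\infty\le CN^{-1-\eps_1}+CN^{-2/3}(\log N)\,b_N(m)\qquad(m>n).
\end{equation}

\emph{Step 3: the field is $C^1$.} Since $b_N(k-1)\le C$, \eqref{G} shows that $F$ is bounded in $C_x^{1/2}$. Let $0<\alpha\le1/2$ and $m\le k$. The bound $a_N(m)\le CN^{-\alpha}$ for all $N$ is equivalent to
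$$\int_0^T|f(t,\cdot+y,\cdot)-f(t)|_m\,dt\le C|y|^\alpha,$$
and so it implies $b_N(m-1)\le CN^{-\alpha}$. Alternating this with \eqref{ab}, we obtain in turn
\begin{gather*}
a_N(k-1)\le CN^{-1/3},\qquad b_N(k-2)\le CN^{-1/3},\\
a_N(k-2)\le CN^{-2/3},\qquad b_N(k-3)\le CN^{-1/2}.
\end{gather*}
Choose $\eps\in(0,1)$ with $m=k-2-\eps>n$. Interpolation gives $b_N(m)\le CN^{-1/3-\eps/6}$. By \eqref{G}, $G_\pm$ is bounded in $C_x^{1+\eps_2}$ for some $\eps_2>0$. As $G_\pm$ is continuous, so is $\partial_xG_\pm$, and then so is $\partial_tG_\pm=\mp\partial_xG_\pm-j'$. Hence $F\in C^1$.

\emph{Step 4: the density is classical.} Take $\chi\in C_c^\infty((0,T)\times\R^{1+n})$ in \eqref{loc}. The coefficients there are now $C^1$. If $f$ is locally in $L^\infty_{t,v}C_x^\alpha$ with $0\le\alpha<1$, then \eqref{sg} gives $\|P_N(\chi f)\|_\infty\le CN^{-\alpha-1/3}$. Using $\alpha=0,\frac3{10},\frac6{10},\frac9{10}$ in turn, we find that $f$ is locally in $L^\infty_{t,v}C_x^{6/5}$.

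For fixed $x$, the function $f$ solves the parabolic equation
$$\partial_tf-\Delta_vf+K\cdot\nabla_vf=-u\,\partial_xf$$
with locally bounded right side. So $f$ is H\"older continuous in $(t,v)$, locally uniformly in $x$. By interpolation $\partial_xf$ is locally H\"older continuous in all variables. The interior Schauder estimates now bound $\partial_tf$, $\nabla_vf$, and $\nabla^2_vf$ in local H\"older norms in $(t,v)$, locally uniformly in $x$. Since $f$ is continuous, these derivatives are jointly continuous.
\end{proof}

\end{document}
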